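\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Narrowing of a freely expanding Bose-Einstein condensate by its thermal cloud}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate analytically how a thermal cloud changes the free expansion of a Thomas-Fermi condensate released from an elongated trap. We work to first order in thermal fluctuations and include the anomalous density and the back-action of the cloud during the flight. For $k_BT\gg\mu$ we show that both root-mean-square widths lie below their Castin-Dum values at all late times. While the axial expansion is small, the axial width is reduced by the fraction $7(2+\pi)ak_BT/32\hbar c$, where $a$ is the scattering length and $c$ the central speed of sound. The radial reduction is between $0.55$ and $1.29$ times this value. In Hartree-Fock theory the narrowing holds to all orders. We discuss the consequences for three experiments.
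\end{abstract}

\maketitle

Time-of-flight imaging has been the basic probe of atomic Bose-Einstein condensates since their discovery \cite{BEC}. Its quantitative use rests on the scaling solution for a pure condensate in the Thomas-Fermi regime \cite{CD,Kagan}. After the release from a cigar-shaped trap, with $\beta=\omega_z/\omega_\perp\ll1$, the radial and axial sizes grow by the Castin-Dum factors
\begin{equation}
b=\sqrt{1+\omega_\perp^2t^2},\qquad
\lambda_z\simeq1+\frac{\pi}{2}\beta^2\omega_\perp t ,
\label{CDfactors}
\end{equation}
where the second formula holds for $\omega_\perp t\gg1$. A real condensate expands inside a thermal cloud, and the experiments on this problem do not agree even on the sign of the correction \cite{Orsay,Torun,SaoCarlos}.

The purpose of this work is to derive the sign and the size of that correction. The closest earlier result is due to Gawryluk, Brewczyk, Gajda, and Rz\c{a}\.zewski \cite{GBGR}. They simulated the classical field equation for one trap and two condensate numbers and found both widths a few percent below the Castin-Dum values. Later studies of partially condensed clouds include Hartree-Fock simulations of mixtures \cite{Lee} and a calculation of the thermal profile that leaves the condensate unperturbed \cite{Andersen}. We know of no analytic treatment that follows the action of the cloud on the condensate throughout the flight. We give one here for elongated traps. It turns the observation of Ref.~\cite{GBGR} into a law with explicit constants, and it separates what happens in the trap from what happens after the release.

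We use units $\hbar=m=k_B=\omega_\perp=1$ and put $g=4\pi a$. After the release the field obeys $i\partial_t\Psi=(-\nabla^2/2+g|\Psi|^2)\Psi$. The known radial scaling transformation \cite{Kagan}
\begin{equation}
\Psi(b\boldsymbol\rho,z,t)=b^{-1}e^{it\rho^2/2}\,\psi(\boldsymbol\rho,z,\tau),
\quad \tau=\arctan t ,
\end{equation}
gives exactly
\begin{equation}
i\partial_\tau\psi=\Big[-\frac12\nabla_\rho^2+\frac{\rho^2}{2}
-\frac{b^2}{2}\partial_z^2+g|\psi|^2\Big]\psi .
\label{lens}
\end{equation}
The whole flight is the interval $0\le\tau<\pi/2$, with $b=1/\cos\tau$. In these variables the radial trap stays on, while the axial kinetic energy grows.

Our results refer to three limits, taken in the following order.

(i) We keep the first order in the thermal occupations, that is, Bogoliubov theory together with its back-action on the condensate. Collisions between quasiparticles are of higher order. Zero-point fluctuations are omitted, as in the classical field method.

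(ii) We take the Thomas-Fermi limit, in which the quasiparticles are semiclassical.

(iii) We let $\beta\to0$. Axial gradients carry a factor $\beta$, so at fixed $\tau<\pi/2$ the slices of constant $z$ decouple and the axial momentum $k$ of a quasiparticle is conserved. Axial transport matters only for $t\gtrsim1/\beta$, that is, for $\pi/2-\tau\lesssim\beta$. The mean fields in Eq.~(\ref{lens}) stay bounded, so this last interval changes the radial moments and the axial velocities by a relative amount $O(\beta)$. During it the condensate drifts along $z$ with the velocity acquired earlier.

To zeroth order the condensate has density $u/g$ and phase $-\mu_z\tau$, where
\begin{equation}
u=\mu_z-\frac{\rho^2}{2},\quad \mu_z=\mu-V_z,\quad V_z=\frac{\beta^2z^2}{2}.
\end{equation}
It fills the ellipsoid $\Omega$ in which $u>0$. We call its cross section $D$. A quasiparticle with momentum ${\bf P}=({\bf p},k)$ has kinetic energy $E=(p^2+b^2k^2)/2$. Its energy is $\varepsilon=\sqrt{E(E+2u)}$ inside $\Omega$ and $\varepsilon=E-u$ outside. Inside $\Omega$ we define
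\begin{equation}
q=\frac{E}{\varepsilon}\in(0,1),\qquad
\nu=\frac{E+u}{\varepsilon}-1=\frac{(1-q)^2}{2q},
\label{qnu}
\end{equation}
and outside we put $\nu=0$. The distribution $f$ of quasiparticles is constant along the transverse trajectories generated by $\varepsilon$ \cite{kinetic}. Initially it equals $f_B(\varepsilon)=(e^{\varepsilon/T}-1)^{-1}$.

Write $\int_P=\int d^3P/(2\pi)^3$. The normal and anomalous densities are the usual $\tilde n=\int_P(1+\nu)f$ and $\tilde m=-\int_P(u/\varepsilon)f$. A condensate of density $n_0$ and phase $\theta$ feels the potential $g(n_0+2\tilde n+\tilde m)$ \cite{Giorgini}. The total density $n_0+\tilde n$ has the transverse current $(u/g)\nabla\theta+\int_P{\bf p}f$. The quasiparticle density $\int_Pf$ is separately conserved and has the current $\int_P(1+\nu){\bf p}f$. It is therefore convenient to use the difference of the two densities,
\begin{equation}
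n_c=n_0+\tilde n-\int_Pf=n_0+\int_P\nu f .
\label{nc}
\end{equation}
Subtracting the two conservation laws and using $\nu-u/\varepsilon=q-1$, we obtain inside $D$
\begin{align}
&\partial_\tau n_c+\nabla\cdot\Big(\frac ug\nabla\theta-{\bf j}\Big)=0,
&&{\bf j}=\int_P\nu\,{\bf p}f,\label{cont}\\
&\partial_\tau\theta+\frac{\rho^2}{2}+gn_c+\Phi=0,
&&\Phi=g\int_P(1+q)f.\label{phase}
\end{align}
Here $\nabla$ is transverse. These are the collisionless superfluid equations of Khalatnikov \cite{kinetic}, linearized in the scaled frame. We show below that $n_c\to n_0$ at late times, so $N_0=\int n_c\,d^3r$ is the number of condensed atoms seen after the flight.

We can now state the main result. Let $R_\perp$ and $R_z$ be the root-mean-square widths of the condensate. Let $R^{CD}_\perp$ and $R^{CD}_z$ be those of a pure condensate of $N_0$ atoms at the same time. In ordinary units define
\begin{equation}
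\gamma=\frac{a\,k_BT}{\hbar c},\quad c=\sqrt{\frac{\mu}{m}},\quad
C=\frac{7(2+\pi)}{32}\simeq1.125 .
\end{equation}
To leading order for $k_BT\gg\mu$, and for all $t\gg1/\omega_\perp$,
\begin{align}
\frac{R_\perp}{R_\perp^{CD}}&=1-C\gamma\,(1-\eta_\perp),\label{mainR}\\
\frac{R_z}{R_z^{CD}}&=1-C\gamma\Big[1-\eta_z\Big(1-\frac1{\lambda_z}\Big)\Big].
\label{mainZ}
\end{align}
The pure numbers $\eta_\perp$ and $\eta_z$ satisfy
\begin{equation}
-0.29<\eta_\perp<0.45,\qquad -0.13<\eta_z<0.70 .
\label{bounds}
\end{equation}
Both widths are thus strictly reduced, however long the flight lasts. For $\lambda_z\simeq1$ the axial reduction is given exactly by $C\gamma$.

The derivation does not require the quasiparticle trajectories. We first show that $f$ exceeds an explicit function by a positive remainder of known total weight. Consider
\begin{equation}
h=\varepsilon-(b^2-1)k^2/2 .
\end{equation}
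Since $k$ is conserved, $h$ generates the same transverse motion as $\varepsilon$. Since $\partial\varepsilon/\partial E=1+\nu$, along every trajectory
\begin{equation}
\frac{dh}{d\tau}=\nu\,k^2b^2\tan\tau\ge0 .
\end{equation}
Hence $h\ge\varepsilon_{\rm in}$, where $\varepsilon_{\rm in}$ is the initial energy of the trajectory. As $f=f_B(\varepsilon_{\rm in})$ and $f_B$ is decreasing,
\begin{equation}
f=f_B(h)+f_1,\qquad f_1\ge0 .
\label{split}
\end{equation}
Let $\varepsilon_0$ denote the function $\varepsilon$ at $\tau=0$. The number of quasiparticles in a slice is conserved, and $h=\varepsilon_0$ outside $D$. Therefore
\begin{equation}
\int d^2\rho\int_Pf_1=\int_Dd^2\rho\int_P\big[f_B(\varepsilon_0)-f_B(h)\big].
\label{mass}
\end{equation}

The same inequality identifies $n_c$. We have $\nu\le\mu/\varepsilon$ and $\varepsilon\ge\max(\varepsilon_{\rm in},b^2k^2/2)$. The function $f_B(\varepsilon_0)/\varepsilon_0$ is integrable over the initial phase space of a slice. Dominated convergence then gives $\int d^2\rho\int_P\nu f\to0$ as $b\to\infty$. So $n_c\to n_0$, which expresses the conversion of quasiparticles into free atoms studied in Ref.~\cite{Tozzo}.

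Next we treat the equilibrium state. There $gn_c=u+\delta\mu-\Phi_0(u)$, where $\Phi_0$ is the initial value of $\Phi$. At fixed $N_0$ the shift $\delta\mu$ is the mean of $\Phi_0$ over $\Omega$. Put $s^2=1-u/\mu$. The mean of $s^2$ is $3/5$ with uniform weight and $3/7$ with weight $u$. Every width is therefore changed by the same fraction
\begin{equation}
\frac{\delta R}{R}=-\frac{7}{6gN_0}\int_\Omega\Big(s^2-\frac35\Big)\Phi_0\,d^3r .
\label{static}
\end{equation}
Both $q$ and $f_B(\varepsilon_0)$ decrease with $u$, so $\Phi_0$ increases with $s$ and (\ref{static}) is negative. Each slice conserves its share of $n_c$. Consequently Eq.~(\ref{static}) also gives the axial narrowing after the flight as long as $\lambda_z\simeq1$, and this holds for any ratio $T/\mu$.

We now take $T\gg\mu$. Only differences of thermal integrals are needed. The bounds $f_B\le T/\varepsilon$ and $|f_B'|\le T/\varepsilon^2$ allow us, by dominated convergence, to replace $f_B$ in these differences by the classical field distribution $T/\varepsilon$.

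Let $\vartheta$ be the angle between ${\bf P}$ and the axis. Put $E_0=P^2/2$ and
\begin{equation}
\sigma=1-\frac{E_0}{E}=\frac{\tan^2\tau\cos^2\vartheta}{1+\tan^2\tau\cos^2\vartheta}.
\end{equation}
Its average over directions is $\bar\sigma=1-\tau\cot\tau$. At fixed direction,
\begin{equation}
P^2=\frac{4u(1-\sigma)q^2}{1-q^2},\qquad
h=\frac{2uq(1-\sigma q)}{1-q^2}.
\end{equation}
Changing the variable from $P$ to $\chi=\arccos q$ gives
\begin{align}
&\int_0^\infty\!\Big(\frac1{E_0}-\frac1h\Big)P^2dP=\sqrt u\,A(\sigma),\\
&\int_0^\infty\!\Big(\frac2{E_0}-\frac{1+q}h\Big)P^2dP=\sqrt u\,B(\sigma),
\end{align}
where
\begin{align}
A&=\int_0^{\pi/2}\frac{4\sqrt{1-\sigma}\,d\chi}{(1+\cos\chi)(1-\sigma\cos\chi)},\nonumber\\
B&=\int_0^{\pi/2}\Big[\frac{4\sqrt{1-\sigma}}{1+\cos\chi}
+\frac{4\sqrt{1-\sigma}}{1-\sigma\cos\chi}\Big]d\chi .\nonumber
\end{align}
Both integrals are elementary. With $\zeta=(1+\sigma)/2$, $S=\zeta^{-1/2}\arcsin\sqrt\zeta$ and $c_n=4^{-n}\binom{2n}{n}$,
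\begin{align}
A&=\frac{2\sqrt2}{\zeta}\Big[\sqrt{1-\zeta}+(2\zeta-1)S\Big]\nonumber\\
&=16\sqrt2\sum_{n\ge1}\frac{n\,c_n\,\zeta^{n-1}}{(2n-1)^2(2n+1)},\\
B&=4\sqrt2\Big[\sqrt{1-\zeta}+S\Big]\nonumber\\
&=8\sqrt2\Big[1-\sum_{n\ge1}\frac{c_n\zeta^n}{4n^2-1}\Big].
\end{align}
The series show that $A$ and $-B$ are increasing and convex in $\sigma$. The closed forms give $A(0)=4$, $A(1)=\sqrt2\pi$, $B_0\equiv B(0)=4+2\pi$, $B(1)=2\sqrt2\pi$, and $B'(0)=2-\pi$. Hence
\begin{align}
0&\le A(\sigma)-A(0)\le0.443\,\sigma,\label{Abound}\\
(\pi-2)\sigma&\le B_0-B(\sigma)\le1.398\,\sigma .\label{Bbound}
\end{align}

Put $\kappa=gT/2\pi^2$ and
\begin{equation}
I=\kappa\int_\Omega\sqrt u\,d^3r=\frac{15}{16}\,\gamma\,gN_0 .
\end{equation}
Also put $w=\mu_z-\rho^2=2u-\mu_z$. The averages over $\Omega$ with weight $\sqrt u$ are
\begin{equation}
\begin{gathered}
\overline{s^2}=\frac12,\qquad \overline{V_z}=\overline{w}=\frac\mu6,\\
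\overline{\mu_z}=\frac{5\mu}6,\qquad \overline{\mu_z^3}=\frac{21}{32}\mu^3 .
\end{gathered}
\label{averages}
\end{equation}
At $\tau=0$ we have $\Phi_0={\rm const}-\kappa B_0\sqrt u$, so Eq.~(\ref{static}) becomes
\begin{equation}
\frac{\delta R}{R}=-\frac{7B_0I}{60\,gN_0}=-C\gamma .
\label{Cgamma}
\end{equation}

It remains to bound the changes during the flight. Let $\Delta$ denote a change since the release, and let $G(\tau)$ be the average of $B_0-B(\sigma)$ over directions. The function $f_B(h)$ is even in ${\bf p}$. Equations (\ref{split}), (\ref{mass}), and (\ref{Abound}) therefore give
\begin{align}
&\Delta\Phi=\kappa G\sqrt u+g\!\int_P(1+q)f_1,\quad
{\bf j}=\!\int_P\nu\,{\bf p}f_1,\label{sources}\\
&g\int d^2\rho\int_Pf_1\le0.443\,\kappa\,\bar\sigma\int_D\sqrt u\,d^2\rho .
\label{massbound}
\end{align}
We will need the integrals
\begin{equation}
\begin{gathered}
\int_0^{\pi/2}\!\bar\sigma\sin2\tau\,d\tau=\frac32-\frac{\pi^2}8,\quad
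\int_0^{\pi/2}\!\bar\sigma\sin^2\!\tau\,d\tau=\frac\pi8,\\
\int_0^{\pi/2}\!\bar\sigma\,d\tau=\frac\pi2(1-\ln2).
\end{gathered}
\label{timeint}
\end{equation}

Write $\theta=-(\mu_z+\delta\mu)\tau+\theta_1$. Equation (\ref{phase}) then reads $\partial_\tau\theta_1=-g\Delta n_c-\Delta\Phi$. In each slice define
\begin{align}
X&=g\!\int_D\rho^2\Delta n_c\,d^2\rho,&
Y&=\!\int_Du\,\boldsymbol\rho\cdot\nabla\theta_1\,d^2\rho,\nonumber\\
F&=\!\int_Dw\,\Delta\Phi\,d^2\rho,&
J&=g\!\int_D\boldsymbol\rho\cdot{\bf j}\,d^2\rho .\nonumber
\end{align}
We integrate by parts, using $\nabla\cdot(u\boldsymbol\rho)=2w$ and $\int_D\Delta n_c\,d^2\rho=0$. There are no boundary terms, because $u$ and $\nu$ vanish at the edge. The result is the closed pair $X'=2Y-2J$ and $Y'=-2X+2F$, with $X(0)=Y(0)=0$. Its solution is
\begin{equation}
X(\tau)=2\!\int_0^\tau\!\big[F\sin2(\tau-\tau')-J\cos2(\tau-\tau')\big]d\tau' ,
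\label{Xsol}
\end{equation}
where $F$ and $J$ are taken at $\tau'$.

For the radial width we need $X(\pi/2)$. Inserting (\ref{sources}),
\begin{align}
X(\tfrac\pi2)=\int_0^{\pi/2}\!d\tau\!\int_D\!d^2\rho\,\Big[&2\kappa G\,w\sqrt u\,\sin2\tau\nonumber\\
&+g\!\int_PW_\perp f_1\Big],
\label{Xend}
\end{align}
with
\begin{equation}
W_\perp=2(1+q)w\sin2\tau+2\nu\,\boldsymbol\rho\cdot{\bf p}\cos2\tau .
\end{equation}
Set $w=\mu_z\cos\phi$ with $0\le\phi\le\pi$, so that $\rho\sqrt u=\mu_z\sin\phi/\sqrt2$. From (\ref{qnu}),
\[
\nu p\le\nu\sqrt{2E}=\frac{\sqrt u\,(1-q)^2}{\sqrt{1-q^2}}\le(1-q)\sqrt u .
\]
It follows that
\begin{equation}
\nu|\boldsymbol\rho\cdot{\bf p}|\le(1-q)\mu_z\sin\phi .
\label{currentbound}
\end{equation}
The resulting bound on $|W_\perp|$ is linear in $q$. Checking $q=0$ and $q=1$ gives
\begin{equation}
|W_\perp|\le2\mu_z\max(2\sin2\tau,1).
\end{equation}
The maximum differs from $2\sin2\tau$ only for $\tau<\pi/12$, where $\bar\sigma<0.023$, and for $\tau>5\pi/12$, where $\bar\sigma\le1$. On each of these intervals $1-2\sin2\tau$ integrates to $\pi/12-1+\sqrt3/2<0.128$. With (\ref{timeint}) this gives
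\begin{equation}
\int_0^{\pi/2}\bar\sigma\max(2\sin2\tau,1)\,d\tau<0.664 .
\end{equation}
We integrate (\ref{Xend}) over $z$ and use (\ref{averages}), (\ref{massbound}), and $f_1\ge0$. Then $\int X(\pi/2)\,dz=\mu I\xi_\perp/3$, where
\begin{equation}
\Big|\xi_\perp-\!\int_0^{\pi/2}\!G\sin2\tau\,d\tau\Big|
\le5\times0.443\times0.664 .
\end{equation}
By (\ref{Bbound}) the integral lies between $0.304$ and $0.373$, so $-1.167<\xi_\perp<1.844$. The unperturbed mean of $\rho^2$ is $4\mu/7$. The flight therefore changes $R_\perp$ by the fraction $7I\xi_\perp/24gN_0$. Comparison with (\ref{Cgamma}) gives Eq.~(\ref{mainR}) with
\begin{equation}
\eta_\perp=\frac{5\xi_\perp}{2B_0},
\label{etaperp}
\end{equation}
and the first bound in (\ref{bounds}) follows.

For the axial width we use the final velocity $\partial_z\theta=\frac\pi2\beta^2z+\partial_z\theta_1$. Its first term produces the factor $\lambda_z$. The second changes $R_z$ by the fraction $t\langle z\partial_z\theta_1\rangle/\lambda_z\langle z^2\rangle$, where the averages have weight $u$. Since $\beta^2\langle z^2\rangle=2\mu/7$, this fraction is
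\begin{equation}
\Big(1-\frac1{\lambda_z}\Big)\frac{7K}{\pi\mu gN_0},\qquad
K=\int_\Omega uz\,\partial_z\theta_1\,d^3r ,
\label{kick}
\end{equation}
with $\theta_1$ taken at $\tau=\pi/2$. Integration by parts gives
\begin{equation}
K=\int_0^{\pi/2}\!d\tau\!\int_\Omega(u-2V_z)(g\Delta n_c+\Delta\Phi)\,d^3r .
\end{equation}
In each slice the term with $\Delta n_c$ equals $-X/2$. Equation (\ref{Xsol}) implies
\[
\int_0^{\pi/2}X\,d\tau=\int_0^{\pi/2}(2F\cos^2\tau-J\sin2\tau)\,d\tau .
\]
Hence, with $L=\mu_z/2-2V_z-(w/2)\cos2\tau$,
\begin{align}
K&=\int_0^{\pi/2}\!d\tau\!\int_\Omega\!d^3r\,\Big[\kappa GL\sqrt u+g\!\int_PW_zf_1\Big],\\
W_z&=(1+q)L+\tfrac12\nu\,\boldsymbol\rho\cdot{\bf p}\sin2\tau .
\end{align}
From (\ref{averages}), $\overline L=(\mu/6)\sin^2\tau$. By (\ref{currentbound}), the two $\tau$-dependent terms of $W_z$ together do not exceed $(1+q)\mu_z/2$ in modulus. Thus
\begin{equation}
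-4V_z\le W_z\le(1+q)(\mu-3V_z)\le2\mu_z^3/\mu^2 ,
\end{equation}
where the last step uses $1-3x\le(1-x)^3$ for $0\le x\le1$. The two outer bounds are constant in a slice and have opposite signs, so they can be combined with (\ref{massbound}). Their averages are $-2\mu/3$ and $21\mu/16$.

Write $K=\mu I\xi_z$. By (\ref{Bbound}) and (\ref{timeint}), the term with $G$ contributes between $0.074$ and $0.092$ to $\xi_z$. The term with $f_1$ contributes between $-0.143$ and $0.281$. Comparison of (\ref{kick}) with (\ref{Cgamma}) gives Eq.~(\ref{mainZ}) with
\begin{equation}
\eta_z=\frac{60\,\xi_z}{\pi B_0},\qquad -0.069<\xi_z<0.373 .
\end{equation}
This is the second bound in (\ref{bounds}), and the derivation is complete.

In Ref.~\cite{GBGR} the condensate number was fixed before the release. The conclusion is the same with that convention. At $\tau=0$ the substitution used above gives $\int(\nu/\varepsilon)P^2dP=(4-\pi)\sqrt u$. By (\ref{nc}), the trapped condensate therefore has fewer atoms than the expanded one, by the fraction $15(4-\pi)\gamma/16$. As $R^{CD}\propto N_0^{1/5}$, this adds $3(4-\pi)\gamma/16\simeq0.16\gamma$ to the right-hand sides of (\ref{mainR}) and (\ref{mainZ}). The reductions guaranteed by (\ref{bounds}) exceed $0.61\gamma$ and $0.33\gamma$, so both widths remain reduced.

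For the trap of Ref.~\cite{GBGR} and $N_0=90000$ one finds $\gamma\simeq0.017\,k_BT/\mu$. At $k_BT=2\mu$ to $3\mu$ this gives $C\gamma\simeq4$ to $6\%$, the order of magnitude reported there. We claim no closer agreement. Corrections of relative order $\sqrt{\mu/k_BT}$ are not small at these temperatures, and the widths in Ref.~\cite{GBGR} come from parabolic fits.

We turn to the three experiments. The Toru\'n group \cite{Torun} observed larger widths and argued that the cloud compresses the trapped condensate, which then expands faster. Reference~\cite{GBGR} objected that there is no compression. Equation (\ref{static}) shows that compression does occur in the Thomas-Fermi regime, but the inference about the expansion fails. It would hold if the thermal potential vanished at the release. Then $G=B_0$ and $f_1$ is absent, so (\ref{etaperp}) gives $\eta_\perp=5/2$ and the radial width grows by $3C\gamma/2$. In fact the cloud expands radially along with the condensate. Its potential $\Phi/b^2$ decays at the same rate as the mean field of the condensate, and it restrains the whole radial expansion.

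In the collisionless Hartree-Fock model \cite{ZNG} this mechanism can be followed to all orders in the thermal density, still within limits (ii) and (iii). Thermal atoms now have the Hamiltonian $E+\rho^2/2+2g(n_0+\tilde n)$, and the condensate feels $\rho^2/2+g(n_0+2\tilde n)$. Time enters only through $b^2k^2/2$, which does not affect the transverse motion. The self-consistent equilibrium is thus an exact solution in the scaled frame, with $\theta=-\mu_z\tau$. At every temperature the condensate keeps its equilibrium shape, stretched by the factors (\ref{CDfactors}).

That shape is strictly narrower than the Thomas-Fermi one. Let $V$ be the trap potential and $y=gn_0$. Within the condensate
\begin{equation}
y+V=\mu-2g\,(T/2\pi)^{3/2}\,{\rm Li}_{3/2}(e^{-y/T}).
\end{equation}
On the stable branch $y$ decreases with $V$, so $y+V$ strictly decreases outward. For the pure condensate with the same number of atoms, $y_{TF}+V$ is constant. Hence $y-y_{TF}$ strictly decreases on the common support.

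If $y$ extended beyond the edge of $y_{TF}$, we would have $y>y_{TF}$ throughout, contradicting the equality of the atom numbers. So $y-y_{TF}$ changes sign once, from positive to negative, at some $V=V_1$. This remains true if $y$ jumps to zero at its edge. It follows that $\int(V-V_1)(y-y_{TF})\,d^3r<0$, so the mean of $V$ is reduced. Both profiles depend on position only through $V$, and therefore both widths are reduced by a common factor.

The Orsay group \cite{Orsay} measured an axial length below the Thomas-Fermi value and explained it by Hartree-Fock compression. Lacking a theory of the expansion, they assumed that the zero-temperature factor $\lambda_z\simeq1.04$ still applies. The argument above derives this assumption within their model. Equations (\ref{static}) and (\ref{mainZ}) show that the shortening survives when the anomalous density is included.

The S\~ao Carlos group \cite{SaoCarlos} found that $\bar R^5/N_0$, with $\bar R=(R_\perp^2R_z)^{1/3}$, grows with temperature. Normalized to its Castin-Dum value, this quantity equals
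\begin{equation}
1-\frac53C\gamma\Big[3-2\eta_\perp-\eta_z\Big(1-\frac1{\lambda_z}\Big)\Big]<1-2.6\,\gamma
\end{equation}
in our theory. In the limits considered here, collisionless mean fields thus cannot produce the increases seen in Toru\'n and S\~ao Carlos. Their origin must be sought in something we have left out. Candidates are collisions, quantum pressure, finite $\beta$, and the image analysis, whose biases are examined in Ref.~\cite{Andersen}.

Finally, we consider the aspect ratio. The compression cancels from it, and
\begin{equation}
\frac{R_\perp/R_z}{R_\perp^{CD}/R_z^{CD}}
=1+C\gamma\Big[\eta_\perp-\eta_z\Big(1-\frac1{\lambda_z}\Big)\Big].
\end{equation}
In Hartree-Fock theory this ratio is exactly one for $\beta\to0$. Any temperature dependence in this limit therefore comes from the Bogoliubov mixing of the excitations. For $\lambda_z\simeq1$ the change is less than $0.45$ times the axial narrowing. Our bounds do not fix its sign, so we neither confirm nor exclude the increase found in Ref.~\cite{GBGR}.

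In conclusion, we have shown that a thermal cloud narrows a condensate released from an elongated trap in both directions. To first order in thermal fluctuations and for $k_BT\gg\mu$, the effect is governed by the single parameter $ak_BT/\hbar c$. We obtained the axial coefficient in closed form and bounded all changes that occur during the flight. Within Hartree-Fock theory the narrowing holds to all orders. These results are derived within the collisionless semiclassical equations, and we have not established error bounds with respect to the full many-body dynamics. The exact values of $\eta_\perp$ and $\eta_z$, and the extension to traps that are not elongated, remain open.

\end{document}
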